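\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmrk}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title[Entropy barrier for monotone Boolean functions]{Entropy barrier and mixing time for monotone Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
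\begin{abstract}
We study the Glauber dynamics on the monotone Boolean functions of $n$ variables. We prove that the binary logarithm of its mixing time is $(c+o(1))\frac1n\binom{n}{\lfloor n/2\rfloor}$, where $c=4/3$ for odd $n$ and $c=2/3$ for even $n$, and that no chain with local moves does better at leading order. The bottleneck is a critical droplet described by the Kruskal--Katona theorem. It is present even when there is only one dominant phase. A related trap shows that the hard-core dynamics on the hypercube remains slow when automorphisms are allowed as moves. This answers a question of Geisler, Kang, Sarantis and Wdowinski in the negative.
\end{abstract}
\maketitle

\section{Introduction}
We determine the leading order of the logarithm of the mixing time of the Glauber dynamics on monotone Boolean functions. The chain is slowed down by an entropy barrier. To raise the threshold of a function by one layer of the Boolean lattice, it has to create a large ``droplet'' in the new layer, and very few functions contain such a droplet. We compute the height of this barrier and show that the state space contains no deeper trap.

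Counting monotone Boolean functions is Dedekind's problem. The exact answer is known only for up to nine variables, and recent numerical estimates beyond this range use Markov chains \cite{CFWCZ,FVP}. The Glauber dynamics, which changes one value at a time, is the simplest such chain. It is also the chain behind the Propp--Wilson algorithm for sampling from a distributive lattice \cite{Pr,PW}, here applied to the free distributive lattice.

The typical monotone function is well understood, thanks to Korshunov \cite{Ko} and Sapozhenko \cite{Sa2}. The mixing time depends instead on very atypical functions, and we know of no earlier lower bound for it that is superpolynomial in the size $2^n$ of the truth table. The usual proofs of slow mixing separate two competing phases, whereas for even $n$ a single phase carries almost all of the mass.

The same issue arises for independent sets in the hypercube. There the Glauber dynamics is slow because it cannot pass between the even and the odd phase \cite{GT}. Geisler, Kang, Sarantis and Wdowinski proposed to add a global ``flip'' that exchanges the two phases, and asked whether the resulting chain mixes in polynomial time at bounded fugacity \cite[question 5.3]{GKSW}. In the last part of the paper we show that it does not.

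\subsection{The mixing time}\label{ss:set}
We identify a monotone Boolean function of $n$ variables with its set of zeros, which is a down-set $D\subset 2^{[n]}$. Let $\Omega$ be the collection of all down-sets and let $L_j$ be the layer of $j$-element subsets of $[n]$.

\begin{definition}
In one step of the Glauber dynamics on $\Omega$, we choose $x\subset[n]$ uniformly, propose $D\cup\{x\}$ or $D\setminus\{x\}$ with probability $1/2$ each, and accept the proposal if it is a down-set. The mixing time $\tmix$ of a Markov chain is the first time at which, from every initial state, its law is within $1/4$ of the stationary law in total variation.
\end{definition}

The Glauber dynamics is lazy, irreducible and symmetric, so its stationary law is uniform. Throughout the paper we write
\begin{align*}
r:=\Big\lfloor\frac{n-1}{2}\Big\rfloor,\qquad \kappa:=n-2r-1\in\{0,1\},\qquad b:=|L_{r+1}|=\binom{n}{\lfloor n/2\rfloor}.
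\end{align*}
The barrier is expressed through the partial sums of the Catalan numbers,
\begin{align*}
K_j:=\sum_{i=0}^{j}\Cat_i,\qquad \Cat_i:=\frac1{i+1}\binom{2i}{i}.
\end{align*}
Since $K_r=(\frac43+o(1))\Cat_r$ and $b=(2^{1+\kappa}+o(1))\binom{2r}{r}$, we have
\begin{align}\label{Kr}
K_r=\Big(\frac{2^{1-\kappa}}{3}+o(1)\Big)\frac{b}{r+1}.
\end{align}
In particular $K_r$ is of order $2^nn^{-3/2}$.

\subsection{Heuristics and connections with previous results}\label{ss:heur}
Let $\cP_j$ be the ``phase'' consisting of the down-sets that contain all layers below $L_j$ and meet no layer above it. It has $2^{|L_j|}$ elements, so for $j\leq r$ a passage from $\cP_j$ to $\cP_{j+1}$ loses no entropy in the end. It does lose entropy on the way. To make the members of a family $A\subset L_{j+1}$ free, one has to freeze its lower shadow $\partial A\subset L_j$, at a net cost of
\begin{align}\label{cost}
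|\partial A|-|A|
\end{align}
bits. We think of $A$ as a droplet of the new phase. By the Kruskal--Katona theorem, the cheapest droplet of a given size is an initial segment of the colexicographic order. The maximum of \eqref{cost} over these segments is about $K_j$, so the last passage, from $\cP_r$ to $\cP_{r+1}$, should be the slowest.

Frankl, Matsumoto, Ruzsa and Tokushige \cite{FMRT} found that the scaling limit of \eqref{cost} along initial segments is the Takagi function
\begin{align*}
T(v):=\sum_{k\geq0}2^{-k}\operatorname{dist}(2^kv,\mathbb Z).
\end{align*}
In our normalization, a droplet that fills a fraction $v$ of $L_{r+1}$ should cost $f(v)\,b/(r+1)$ bits, where
\begin{align}\label{f}
f(v):=T(v)-\kappa v.
\end{align}
The first term is a surface cost. The second is a bulk gain, which is present when $L_{r+1}$ is strictly larger than $L_r$. The critical volume and its cost are
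\begin{align}\label{vstar}
v_*:=\frac{2^{-\kappa}}{3},\qquad f(v_*)=\frac{2^{1-\kappa}}{3},
\end{align}
in agreement with \eqref{Kr}. This leads one to expect that $\tmix$ is roughly $2^{K_r}$.

Two things are missing from this argument. First, there are many droplets that are not optimal, and together they might offer an easier passage. To exclude this we have to count down-sets to within a factor $2^{o(b/n)}$. For comparison, the bound of Kleitman and Markowsky \cite{KM} on $|\Omega|$, and its proofs by entropy \cite{Ka} and by containers \cite{BTW}, lose a factor $2^{O(b\log n/n)}$. Second, a general down-set need not resemble any phase, so an upper bound has to rule out other traps.

\subsubsection{Additional literature}
Galvin and Tetali \cite{GT} proved slow mixing for the hard-core model on regular bipartite expanders. The closest result to our first theorem is the extension of their bound in \cite{GKSW}. It covers the graph formed by the two middle layers when $n$ is odd, and for that two-layer model it gives a lower bound of the form $\exp(cb/(n\log n))$. Independent sets in that graph are counted in \cite{BGL}, and refined asymptotics for Dedekind's problem are given in \cite{JMP}.

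Our counting uses the graph containers of Kleitman and Winston \cite{KW} and Sapozhenko \cite{Sa1}; see \cite{Ga} for an exposition. A container estimate whose saving is linear in \eqref{cost} is due to Kahn and Park; see \cite{Pa}. Removing the outer layers one at a time goes back to \cite{Sa2}. The technique of bounding a barrier from below through a cut-off volume functional and an isoperimetric inequality, and from above by a path of growing droplets, is used for the Cahn--Hilliard energy in \cite{GW}.

\subsection{Results}\label{ss:results}
Our main result confirms the prediction of subsection \ref{ss:heur}.

\begin{thm}[Mixing time]\label{thm:main}
The Glauber dynamics on the monotone Boolean functions of $n$ variables satisfies $\log_2\tmix=(1+o(1))K_r$, that is,
\begin{align}\label{main}
\log_2\tmix=\frac{c+o(1)}{n}\binom{n}{\lfloor n/2\rfloor},\qquad
c=\begin{cases}4/3&\text{for odd }n,\\ 2/3&\text{for even }n.\end{cases}
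\end{align}
The lower bound holds for every Markov chain on $\Omega$ that has uniform stationary law and changes $o(b)$ values in each step.
\end{thm}

The lower bound is contained in proposition \ref{prop:low} and the upper bound in proposition \ref{prop:up}.

\begin{rmrk}[The role of parity]
For odd $n$, the bottleneck separates the two dominant phases $\cP_r$ and $\cP_{r+1}$. For even $n$, it surrounds the metastable phase $\cP_r$, whose mass is negligible. This trap is nevertheless felt by the chain started from a constant function; see remark \ref{rem:const}.
\end{rmrk}

The Propp--Wilson algorithm runs the dynamics from the two constant functions, with the same random choices, until the two copies agree. A standard argument, given in the appendix, yields its running time.

\begin{corollary}[Coupling from the past]\label{cor:cftp}
The expected number of steps until the two copies agree is $2^{(1+o(1))K_r}$.
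\end{corollary}

Our second result concerns the hard-core measure $\mu_\lambda$ on the hypercube $Q_n$, which gives each independent set $I$ a probability proportional to $\lambda^{|I|}$.

\begin{thm}[Glauber dynamics with flips]\label{thm:flip}
Fix $\lambda>0$. Consider a Markov chain with stationary law $\mu_\lambda$ in which every possible step $I\to I'$ satisfies $|I'\triangle\varphi(I)|\leq 2^{n/2}$ for some automorphism $\varphi$ of $Q_n$. Then
\begin{align}\label{flip}
\tmix\geq\exp\big(2^{(1-o(1))n}\big).
\end{align}
\end{thm}

The chain of \cite{GKSW} combines single-site updates with an automorphism that exchanges the two sides of $Q_n$. Theorem \ref{thm:flip} therefore answers \cite[question 5.3]{GKSW} in the negative for every fixed fugacity, however the automorphisms are chosen.

\begin{rmrk}[Sharpness]
For single-site updates with flips, \eqref{flip} is sharp up to the $o(1)$, provided that an update is made with probability bounded away from zero. Indeed, from any state the chain is at the empty set after $2^n$ steps with probability at least $\exp(-O(n2^n))$. We do not determine the order of $\log\tmix$ for this chain.
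\end{rmrk}

\subsection{Notation and organization}
\begin{notation}
We always assume that $n$ is large. We write $x\lesssim y$ for $x=O(y)$. Implied constants are absolute, except in section \ref{s:flip}. The quantity
\begin{align*}
E_n:=2^nn^{-5/3}=o(b/n)
\end{align*}
serves as an error term. The layers $L_j$ with $|j-n/2|\geq n/4$ have $O(1.8^n)=o(E_n)$ elements in total. The dual of $D\in\Omega$ is the down-set $D^*:=\{[n]\setminus x: x\notin D\}$.
\end{notation}

\begin{notation}
For a vertex set $C$ in a graph, $N(C)$ is its neighborhood, $e(C)$ is the number of edges inside $C$, and $\iota(C)$ is the number of independent subsets of $C$. We write $\Gamma(a,i)$ for the inclusion graph between the $(i-1)$-subsets and the $i$-subsets of $[a]$. Its two degrees are $a-i+1$ and $i$, and it has no $4$-cycles.
\end{notation}

Both lower bounds use the bottleneck inequality \cite[theorem 7.4]{LP} in the following form. If a chain with stationary law $\pi$ can leave the set $S$ only from states in $B$, then
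\begin{align}\label{bottle}
\tmix\geq\frac{\min\{\pi(S),\pi(S^c)\}}{4\pi(B)}.
\end{align}
Here we have used that the stationary flows into and out of $S$ are equal.

Section \ref{s:low} contains the lower bound and section \ref{s:up} the upper bound of theorem \ref{thm:main}. Theorem \ref{thm:flip} is proved in section \ref{s:flip}, which can be read on its own.

\section{Lower bound}\label{s:low}
We work in the graph $\Gamma(n,r+1)$, whose classes are $X:=L_{r+1}$ and $Y:=L_r$. Vertices of $X$ have degree $r+1$, vertices of $Y$ have degree $n-r=r+1+\kappa$, and $b-b/(r+1)\leq|Y|\leq b$. A down-set $D$ determines the independent set
\begin{align*}
I(D):=(D\cap X)\cup(Y\setminus D).
\end{align*}
To measure the droplet in a way that is insensitive to small changes of $D$, we set $\chi(t):=\min\{1,4t\}$ and define, for $I\subset X\cup Y$,
\begin{align}\label{V}
V(I):=\frac1{|Y|}\sum_{y\in Y}\chi\Big(\frac{|N(y)\cap I|}{n-r}\Big),\qquad V(D):=V(I(D)).
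\end{align}
The function $V$ is increasing and depends only on $I\cap X$. Adding one element changes it by at most $4/|Y|$.

\begin{prop}[Lower bound]\label{prop:low}
For every $\eps>0$ there is $\delta>0$ such that, for large $n$ and all $v\in[0,1]$,
\begin{align}\label{count}
\big|\{D\in\Omega:|V(D)-v|\leq\delta\}\big|\leq 2^{|Y|-(f(v)-\eps)b/(r+1)},
\end{align}
where $f$ is given by \eqref{f}. Consequently, every chain on $\Omega$ that has uniform stationary law and changes $o(b)$ values in each step satisfies
\begin{align}\label{lowmix}
\log_2\tmix\geq(1-o(1))K_r.
\end{align}
\end{prop}

\subsection{Lemmas for the lower bound}
Suppose that both degrees of $\Gamma=\Gamma(a,i)$ are at least $n/4$ and that $a\leq n$. We then call $\Gamma$ \emph{thick}. Let $\beta$ be the size of its larger class and $d$ the degree of that class, which is the smaller of the two degrees. Note that $\beta\geq2^{n/4-1}$. There are $d\beta$ edges, so every vertex set $C$ satisfies
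\begin{align}\label{edges}
0\leq e(C^c)\leq d(\beta-|C|)+e(C),\qquad\text{and hence}\qquad |C|\leq\beta+\frac{4e(C)}{n}.
\end{align}
The first lemma covers all but a negligible part of the independent sets by few, almost independent sets.

\begin{lemma}\label{l:cont}
Let $\Gamma$ be thick and let $\sigma$ be an integer with $\beta n^{-5/3}\leq\sigma\leq\beta$. There are families $\cC_0,\cC_1$ of vertex sets such that every independent set lies in a member of $\cC_0\cup\cC_1$, and
\begin{itemize}
\item[(i)] $\log|\cC_0|\lesssim(\beta n^{-7/4}+\sigma n^{-1/2})\log n$,
\item[(ii)] $e(C)\lesssim\sigma\sqrt n$ for all $C\in\cC_0$,
\item[(iii)] $\sum_{C\in\cC_1}\iota(C)\leq2^{\beta-\sigma/20}$.
\end{itemize}
\end{lemma}

Taking $\sigma=\lceil\beta n^{-5/3}\rceil$ and bounding the sizes of the sets in $\cC_0$ by \eqref{edges}, we find that a thick graph satisfies
\begin{align}\label{total}
\log_2\iota(\Gamma)\leq\beta+\beta n^{-5/3}.
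\end{align}
The second lemma lets us ignore all layers other than $X$ and $Y$.

\begin{lemma}\label{l:ext}
Let $\cE$ be a family of independent sets of $\Gamma(n,r+1)$ that is closed under taking subsets. Then at most $2^{O(E_n)}|\cE|$ down-sets $D$ satisfy $I(D)\in\cE$.
\end{lemma}

Since the sets in $\cC_0$ are only almost independent, we cannot apply the Kruskal--Katona theorem to them. We use the following edge-isoperimetric inequality instead.

\begin{lemma}\label{l:iso}
Let $W\subset X\cup Y$ and $v=|W\cap Y|/|Y|$. The number of edges of $\Gamma(n,r+1)$ with exactly one endpoint in $W$ is at least $(T(v)-o(1))b$, uniformly in $W$.
\end{lemma}

\subsection{Proof of proposition \ref{prop:low}}
\begin{proof}
We first deduce \eqref{lowmix} from \eqref{count}. With $v_*$ from \eqref{vstar}, let
\begin{align}\label{SB}
S:=\{D:V(D)\leq v_*\},\qquad B:=\{D:|V(D)-v_*|\leq\delta\}.
\end{align}
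A step changes $V$ by $o(1)$, so the chain can leave $S$ only from $B$. On $\cP_r$ we have $V=0$, and the average of $V$ over $\cP_{r+1}$ tends to $1$. Hence $|S|\geq2^{|Y|}$ and $|S^c|\geq2^{b-1}\geq 2^{|Y|-1}$. Now \eqref{bottle} and \eqref{count} give
\begin{align*}
\log_2\tmix\geq(f(v_*)-\eps)\frac{b}{r+1}-3,
\end{align*}
and \eqref{lowmix} follows from \eqref{Kr} and \eqref{vstar}.

We turn to \eqref{count}. Choose $\delta$ so that $f$ varies by at most $\eps/4$ on intervals of length $3\delta$, and set
\begin{align*}
M:=|Y|-\Big(f(v)-\frac\eps2\Big)\frac b{r+1}\geq b-\frac{2b}{r+1},
\end{align*}
where we have used $f\leq1$. Lemma \ref{l:cont} with $\sigma=\lceil bn^{-3/4}\rceil$ provides families with
\begin{align}\label{fam}
\log|\cC_0|=o(b/n),\qquad e(C)=o(b)\ \text{ for }C\in\cC_0,\qquad\sum_{C\in\cC_1}\iota(C)\leq2^M.
\end{align}
For $C\in\cC_0$ we write $A:=C\cap X$, $G:=Y\setminus C$ and $v_C:=|G|/|Y|$.

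\underline{Step 1}. We show that $|v_C-v|\leq3\delta$ implies $|C|\leq M$. Exactly $(r+1)|A|-e(C)$ edges join $A$ to $G$, so the number of edges leaving $A\cup G$ is
\begin{align*}
(r+1+\kappa)|G|-(r+1)|A|+2e(C).
\end{align*}
Lemma \ref{l:iso}, \eqref{fam} and $|G|\leq v_Cb$ therefore give
\begin{align*}
(r+1)(|G|-|A|)\geq\big(T(v_C)-\kappa v_C-o(1)\big)b\geq\Big(f(v)-\frac\eps2\Big)b.
\end{align*}
The claim follows because $|C|=|Y|-(|G|-|A|)$.

\underline{Step 2}. Now let $C\in\cC_0$ satisfy $|C|>M$, so that $|v_C-v|>3\delta$. We show that few subsets of $C$ have volume near $v$. Using $\chi\leq1$ on $G$ and $\chi(t)\leq4t$ on $Y\cap C$, we see that every $I\subset C$ satisfies
\begin{align*}
V(I)\leq v_C+\frac{4e(C)}{(n-r)|Y|}=v_C+o(1).
\end{align*}
Hence every independent $I\subset C$ with $|V(I)-v|\leq\delta$ belongs to
\begin{align*}
\cE_C:=\{I\subset C\text{ independent}:V(I)\leq v_C-2\delta\}.
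\end{align*}
This family is closed under taking subsets.

To bound its size, let $I$ be uniformly distributed over all subsets of $C$. By \eqref{edges} we have $e(C^c)\lesssim b$. Thus all but $O(b/n)$ vertices $y\in G$ have at least three quarters of their neighbors in $C$. For each such $y$, the corresponding term in \eqref{V} equals $1$ with probability $1-o(1)$. It follows that $\Ex V(I)\geq v_C-\delta$. The bounded differences inequality \cite{Mc}, for at most $b$ variables with differences $4/|Y|$, yields
\begin{align*}
|\cE_C|\leq2^{|C|}\exp\Big(-\frac{\delta^2|Y|^2}{8b}\Big)\leq2^M,
\end{align*}
since $|C|\leq b+o(b)$ by \eqref{edges}.

\underline{Step 3}. Let $\cE$ consist of the independent subsets of the members of $\cC_1$, the independent subsets of the sets $C\in\cC_0$ with $|C|\leq M$, and the members of the families $\cE_C$ from step 2. Then $\cE$ is closed under taking subsets, it contains $I(D)$ whenever $|V(D)-v|\leq\delta$, and $|\cE|\leq(1+|\cC_0|)2^M$. By lemma \ref{l:ext} and \eqref{fam}, the left-hand side of \eqref{count} is at most $2^{M+o(b/n)}$.
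\end{proof}

\begin{rmrk}[Starting from a constant function]\label{rem:const}
Start the Glauber dynamics from the uniform law on the set $S$ in \eqref{SB}. At any given time it is in $B$ with probability at most $|B|/|S|$, so with high probability it stays in $S$ for $2^{(1-o(1))K_r}$ steps. The dynamics preserves inclusion and $V$ is increasing, so the same is true of the chain started from $D=\emptyset$. Since $\chi(t)\geq t$, this chain occupies at most a third of the middle layer $L_{r+1}$ throughout that time.
\end{rmrk}

\subsection{Proofs of lemmas}
\begin{proof}[Proof of lemma \ref{l:cont}]
Let $s$ be an integer with $\sigma\leq s\leq\beta$ and let $J$ be an independent set with $|J|\geq\beta-s$. By \eqref{edges} we have $|J|\leq\beta$ and $e(J^c)\leq ns$. In the first two steps we construct a set $C\supset J$ that has a short description.

\underline{Step 1}. We approximate $J$ from a sparse sample. Let $N_2(x)$ be the set of vertices at distance two from $x$. As there are no $4$-cycles, $|N_2(x)|\geq n^2/20$. Call a pair of vertices at distance two \emph{split} if exactly one of them is in $J$. The path joining a split pair contains an edge inside $J^c$, so there are at most $2n\,e(J^c)\leq2n^2s$ split pairs. Therefore all but $O(s)$ vertices $x$ lie in at most $|N_2(x)|/4$ split pairs. We call these vertices good.

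Let $R$ contain each element of $J$ independently with probability $p:=n^{-7/4}$, and put
\begin{align*}
W:=\big\{x:|R\cap N_2(x)|\geq p|N_2(x)|/2\big\}.
\end{align*}
By the Chernoff bound, a good vertex lies in $W\triangle J$ with probability at most $\exp(-cn^{1/4})$, for an absolute $c>0$. Since $s\geq\beta n^{-5/3}$, we get $\Ex|W\triangle J|\lesssim s$. By Markov's inequality we can fix $R$ with
\begin{align*}
|R|\leq3p\beta,\qquad|W\triangle J|\lesssim s.
\end{align*}

\underline{Step 2}. To \emph{prune} a vertex set $Z$, we repeat the following as long as possible: choose $x\in J$ with at least $\sqrt n$ neighbors in the current set, and delete $N(x)$ from that set. Only vertices outside $J$ are deleted, so at most $|Z\setminus J|/\sqrt n$ vertices are chosen. The result is determined by $Z$ and the set of chosen vertices.

Prune $W$ to obtain $W'$, and let $Z:=\{x:|N(x)\cap W'|<\sqrt n\}$. Then $J\subset Z$. A vertex of $Z\setminus J$ has at least $n/4-\sqrt n$ neighbors outside $W'$, and each of them is in $J^c$ or in $J\setminus W$. Hence
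\begin{align*}
(n/4-\sqrt n)\,|Z\setminus J|\leq2e(J^c)+n|J\setminus W|\lesssim ns.
\end{align*}
Prune $Z$ to obtain $Z'$, and let $C:=\{x\in Z':|N(x)\cap Z'|<\sqrt n\}$. Then $J\subset C$, and the graph induced on $C$ has maximum degree less than $\sqrt n$. Each of its edges meets $C\setminus J$, so $e(C)\lesssim s\sqrt n$.

Let $\cK_s$ be the family of the sets $C$ obtained as $J$ varies. Each of them is determined by $R$ and by two sets of $O(s/\sqrt n)$ chosen vertices. The graph has at most $2\beta$ vertices, so
\begin{align}\label{Ks}
\log|\cK_s|\lesssim(\beta n^{-7/4}+sn^{-1/2})\log n=o(s),
\end{align}
uniformly in $s$. In particular $\cC_0:=\cK_\sigma$ satisfies (i) and (ii).

\underline{Step 3}. Let $I$ be an independent set that lies in no member of $\cC_0$. Let $J$ be an independent set of \emph{largest size} containing $I$, and set $s:=\beta-|J|$. Then $s>\sigma$, and $I\subset C$ for some $C\in\cK_s$. For each $C$ we fix a maximal matching in the graph induced on $C$. Let $\nu$ be its number of edges and $U$ its set of $2\nu$ vertices. Every edge inside $C$ meets $U$.

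If $\nu\geq s/4$, we put $C$ into $\cC_1$. We have $e(C)\leq2\nu\sqrt n$, so \eqref{edges} gives
\begin{align*}
\iota(C)\leq(3/4)^\nu2^{|C|}\leq(3/4)^\nu2^{\beta+8\nu/\sqrt n}\leq2^{\beta-s/10}.
\end{align*}
If $\nu<s/4$, we put into $\cC_1$ the set
\begin{align*}
J':=(I\cap U)\cup\big(C\setminus(U\cup N(I\cap U))\big).
\end{align*}
It is independent and contains $I$, so $|J'|\leq\beta-s$ by the choice of $J$. For given $s$ and $C$ there are at most $2^{2\nu}\leq2^{s/2}$ such sets, and together they contribute at most $2^{\beta-s/2}$ to the sum in (iii). In view of \eqref{Ks},
\begin{align*}
\sum_{C\in\cC_1}\iota(C)\leq\sum_{s>\sigma}|\cK_s|\,2^{\beta-s/10}\leq2^{\beta-\sigma/20}.
\end{align*}
\end{proof}

\begin{proof}[Proof of lemma \ref{l:ext}]
We use Harris' inequality \cite{Hs} in the following form. Let $\Phi$ be an increasing function on the subsets of a finite set, with average $\bar\Phi$, and let $\cE$ be closed under taking subsets. Then
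\begin{align}\label{harris}
\sum_{I\in\cE}\Phi(I)\leq|\cE|\,\bar\Phi.
\end{align}
For $F_j\subset L_j$, let $u_j(F_j)$ be the number of ways to choose $F_k\subset L_k$ for all $k>j$ such that $\partial F_k\subset F_{k-1}$. The function $u_j$ is increasing. The condition $\partial F_{j+1}\subset F_j$ says that $(L_j\setminus F_j)\cup F_{j+1}$ is independent in $\Gamma(n,j+1)$. Summing over the independent sets of this graph and using \eqref{harris}, we obtain
\begin{align*}
2^{|L_j|}\,\bar u_j=\sum_{I}u_{j+1}(I\cap L_{j+1})\leq\iota(\Gamma(n,j+1))\,\bar u_{j+1}.
\end{align*}
For $r+1\leq j\leq3n/4$ the graph is thick and $L_j$ is its larger class, so \eqref{total} gives $\log_2\bar u_j\leq\log_2\bar u_{j+1}+|L_j|n^{-5/3}$. For $j>3n/4$ we have $\log_2\bar u_j\leq\sum_{k>j}|L_k|\lesssim E_n$. Hence $\log_2\bar u_j\lesssim E_n$ for all $j\geq r+1$.

Given $I(D)$, the parts of $D$ above $X$ and below $Y$ can be chosen independently. By duality, the number of $D$ with $I(D)=I$ is
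\begin{align*}
\Phi(I):=u_{r+1}(I\cap X)\,u_{n-r}\big(\{[n]\setminus y:y\in I\cap Y\}\big).
\end{align*}
This formula defines an increasing function on all subsets of $X\cup Y$, with average $\bar u_{r+1}\bar u_{n-r}\leq2^{O(E_n)}$. A second application of \eqref{harris} completes the proof.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:iso}]
The edge-isoperimetric theorem for the cube \cite{Hp,Ht}, in the form given in \cite{Gu}, says that a subset of $Q_r$ of density $t$ has at least $2^rT(t)$ boundary edges. We apply it to a random cube inside $Y$.

Choose $r$ disjoint pairs in $[n]$ uniformly at random. The members of $Y$ that contain one element from each pair form a copy $\cQ$ of $Q_r$. Let $v_\cQ$ be the density of $W$ in $\cQ$, and let $yy'$ be a uniformly random edge of $\cQ$. The probability that $W$ separates $y$ from $y'$ is at least $2\,\Ex T(v_\cQ)/r$. In that event, $W$ separates $y\cup y'\in X$ from $y$ or from $y'$. By symmetry, each of these two pairs is uniformly distributed over the $(r+1)b$ edges of $\Gamma(n,r+1)$. Hence at least $b\,\Ex T(v_\cQ)$ edges leave $W$.

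We have $\Ex v_\cQ=v$, and $T$ is uniformly continuous. So it remains to show that the variance of $v_\cQ$ tends to zero uniformly in $W$. Let now $y,y'$ be independent uniform points of $\cQ$, and let $P$ be the symmetric transition matrix on $Y$ that leads from $y$ to $y'$. Then $|y\setminus y'|$ is binomial with parameters $r$ and $1/2$. Given $y$ and $|y\setminus y'|=k$, the set $y'$ is uniform among $\binom rk\binom{n-r}k$ possibilities. Therefore
\begin{align*}
\operatorname{tr}P^2=\frac{|Y|}{4^r}\sum_{k=0}^r\binom rk\Big/\binom{n-r}k\leq\frac{(r+1)|Y|}{4^r}\lesssim\sqrt n.
\end{align*}
The matrix $P$ commutes with the permutations of $[n]$. Under this action, the functions of mean zero on $Y$ split into irreducible subspaces of dimensions $\binom nk-\binom n{k-1}\geq n-1$, where $1\leq k\leq r$. Every eigenvalue of $P$ on such functions thus has multiplicity at least $n-1$, and so is $O(n^{-1/4})$. With $g:=\mathbf 1_{W\cap Y}-v$ we conclude that
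$\operatorname{Var}v_\cQ=\Ex[g(y)g(y')]\lesssim n^{-1/4}$.
\end{proof}

\section{Upper bound}\label{s:up}
We use the method of multicommodity flows \cite{Si}. From every down-set we construct a random path to the phase $\cP_{r+1}$, in such a way that no state is used by too many paths. The path fills the layers from the bottom up. Filling a hole in $L_j$ erases information about the starting point. We compensate by tossing a coin for each element of $L_{j+1}$ that the hole was blocking. If the holes are filled in the right order, the coins never fall behind by much more than $K_j$ bits, whatever the starting point looks like.

\begin{prop}[Upper bound]\label{prop:up}
The Glauber dynamics on $\Omega$ satisfies
\begin{align*}
\log_2\tmix\leq K_r+O(E_n).
\end{align*}
\end{prop}

\subsection{Lemmas for the upper bound construction}
For $1\leq i\leq r+1$ we set
\begin{align*}
\xi_i:=\max_{2i-1\leq a\leq n}2^{-\binom ai}\,\iota(\Gamma(a,i))\geq1.
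\end{align*}
In this range of $a$, the $i$-sets form the larger class. For $i\geq n/4$ the graph is thick, and \eqref{total} gives $\log_2\xi_i\leq|L_i|n^{-5/3}$. For $i<n/4$ we use the trivial bound $\log_2\xi_i\leq|L_{i-1}|$. Thus
\begin{align}\label{Xi}
\Xi:=\prod_{i=1}^{r+1}\xi_i\leq2^{O(E_n)}.
\end{align}
The first lemma bounds the cost of a growing droplet.

\begin{lemma}\label{l:seg}
Let $0\leq j\leq r$ and let $A$ be an initial segment of $L_{j+1}$ in the colexicographic order. Then, in the graph $\Gamma(n,j+1)$,
\begin{align*}
2^{-|A|}\,\iota(A\cup\partial A)\leq2^{K_j}\,\Xi.
\end{align*}
\end{lemma}

The second lemma describes the sweep through one layer. By a path we mean a sequence of down-sets in which consecutive terms differ in at most one element. Let $\Omega_j$ be the collection of down-sets that contain $L_0,\dots,L_{j-1}$, so that $\Omega_0=\Omega$.

\begin{lemma}\label{l:sweep}
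Let $0\leq j\leq r$ and $\ell:=(j+2)|L_{j+1}|$. For each $D\in\Omega_j$ there is a random path $D=D_0,\dots,D_\ell$, with law $\Prob_D$, that ends in $\Omega_{j+1}$ and only adds elements of $L_j\cup L_{j+1}$. These paths satisfy, for all $D'\in\Omega$,
\begin{align}\label{load}
\sum_{D\in\Omega_j}\Prob_D(D_t=D')\leq
\begin{cases}2^{K_j+n}\,\Xi&\text{for all }t,\\ \xi_{j+1}&\text{for }t=\ell.\end{cases}
\end{align}
\end{lemma}

The second bound in \eqref{load} ensures that the barriers of the different layers do not add up.

\subsection{Proof of proposition \ref{prop:up}}
\begin{proof}
Start from a uniformly random down-set and apply the sweeps $j=0,\dots,r$ in turn. The result contains $L_0,\dots,L_r$. Next apply the sweeps $j=0,\dots,n-r-2$ to its dual, which is possible because $n-r-2\leq r$. In terms of the down-set itself, these sweeps empty the layers $L_{r+2},\dots,L_n$ and do not touch $L_0,\dots,L_r$. We are now in $\cP_{r+1}$. Finally, resample the elements of $L_{r+1}$ one at a time with fair coins.

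This defines a random path $D_0,\dots,D_m$ of fixed length $m\lesssim n2^n$ whose endpoints are independent. By \eqref{load}, a completed sweep multiplies the largest probability of a state by at most $\xi_{j+1}$. The final resampling steps do not increase it. Hence, for all $t$ and $D$,
\begin{align*}
\Prob(D_t=D)\leq\frac{\rho}{|\Omega|},\qquad\rho:=2^{K_r+n}\,\Xi^3.
\end{align*}
For any $g:\Omega\to\mathbb R$, independence and the Cauchy--Schwarz inequality give
\begin{align*}
\operatorname{Var}g&\leq\Ex\big(g(D_0)-g(D_m)\big)^2\leq m\sum_{t<m}\Ex\big(g(D_t)-g(D_{t+1})\big)^2\\
&\leq\frac{m^2\rho}{|\Omega|}\sum_{D\in\Omega}\ \sum_{D':|D\triangle D'|=1}\big(g(D)-g(D')\big)^2.
\end{align*}
Each transition between neighboring down-sets has probability $2^{-n-1}$, so the right-hand side is $2^{n+2}m^2\rho$ times the Dirichlet form of $g$. The inverse spectral gap is therefore at most $2^{n+2}m^2\rho$. For a lazy symmetric chain, $\tmix$ is at most the inverse gap times $\log(4|\Omega|)$, rounded up \cite[theorem 12.4]{LP}. Since $|\Omega|\leq2^{2^n}$, the proposition follows from \eqref{Xi}.
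\end{proof}

\subsection{Proofs of lemmas}
\begin{proof}[Proof of lemma \ref{l:seg}]
We may assume that $A$ is nonempty, and we recall the structure of initial segments \cite[section 5]{Bo}. Write
\begin{align*}
|A|=\sum_{i=i_0}^{j+1}\binom{a_i}{i},\qquad n\geq a_{j+1}>\dots>a_{i_0}\geq i_0\geq1,
\end{align*}
and let $z_i:=\{a_{i+1}+1,\dots,a_{j+1}+1\}$. Then $A\cup\partial A$ is a disjoint union of blocks. The $i$-th block consists of the sets $x\cup z_i$ with $x\subset[a_i]$ and $|x|\in\{i-1,i\}$, and it induces a copy of $\Gamma(a_i,i)$. We use that $\iota$ is submultiplicative over a partition of the vertices.

A block with $a_i\geq2i-1$ has at most $2^{\binom{a_i}i}\xi_i$ independent sets. If all blocks are of this kind, we are done. Otherwise let $h$ be the largest index with $a_h\leq2h-2$. We use the preceding bound for $i>h$ and treat the blocks with $i\leq h$ together.

After removing $z_h$ from each of their members, these blocks form $A'\cup\partial A'$ for an initial segment $A'$ of $h$-subsets of $[2h-1]$. The two classes of $\Gamma(2h-1,h)$ have the same size $\beta$, and the $(h-1)$-sets outside $\partial A'$ have no neighbor in $A'$. Therefore
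\begin{align*}
\iota(A'\cup\partial A')\,2^{\beta-|\partial A'|}\leq\iota(\Gamma(2h-1,h))\leq2^\beta\xi_h.
\end{align*}
Altogether we have $\iota(A\cup\partial A)\leq2^{|A|+|\partial A'|-|A'|}\,\Xi$, where
\begin{align*}
|\partial A'|-|A'|=\sum_{i=i_0}^h\left[\binom{a_i}{i-1}-\binom{a_i}{i}\right].
\end{align*}
When $a$ increases by one, $\binom a{i-1}-\binom ai$ changes by $\binom a{i-2}-\binom a{i-1}$. This is nonnegative for $a\leq2i-3$ and negative afterwards. So the $i$-th term is at most its value at $a=2i-2$, which is $\Cat_{i-1}$. The sum is thus at most $K_{h-1}\leq K_j$.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:sweep}]
Let $H:=L_j\setminus D$ be the set of holes. The elements of $N(H)\subset L_{j+1}$ do not belong to $D$. List $L_{j+1}$ in colexicographic order as $x_1,x_2,\dots$ and let $A_k:=\{x_1,\dots,x_k\}$. Round $k$ of the path has $j+2$ steps. In the first $j+1$ steps we go through the $j$-subsets of $x_k$ and add those that are still missing. In the last step, if $x_k\in N(H)$, we add $x_k$ with probability $1/2$. All states are down-sets because the layers below $L_j$ are full, and the last state contains $L_j$.

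After round $k$ the state is $D\cup H'\cup R$, where $H':=H\cap\partial A_k$ and $R$ is a uniformly random subset of $N(H)\cap A_k=N(H')\cap A_k$. If this state equals $D'$, then
\begin{align*}
D=D'\setminus\big(H'\cup(N(H')\cap A_k)\big).
\end{align*}
Thus $D$ is determined by $D'$ and $H'$. At the end of round $k$, the sum in \eqref{load} is therefore at most
\begin{align*}
\sum_{H'\subset\partial A_k}2^{-|N(H')\cap A_k|}=2^{-|A_k|}\,\iota(A_k\cup\partial A_k).
\end{align*}
This is at most $2^{K_j}\Xi$ by lemma \ref{l:seg}, and at most $\xi_{j+1}$ when $A_k=L_{j+1}$. A state in the middle of round $k$ determines the state at the end of round $k-1$ up to at most $2^{j+1}\leq2^n$ possibilities. This gives \eqref{load} at the remaining times.
\end{proof}

\section{Glauber dynamics with flips on the hypercube}\label{s:flip}
The trap for the hard-core model is a state that uses one parity in the lower half of the cube and the other parity in the upper half. To move the interface between the halves, the chain has to create a droplet, and an automorphism only relocates the whole picture. In this section constants may depend on $\lambda$ and on the small parameters that we fix.

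Identify the vertices of $Q_n$ with the subsets of $[n]$ and let $m:=\lfloor n/2\rfloor$. The \emph{depth} of a vertex in $L_k$ is $m-k$ if $k\leq m$ and $k-m-1$ otherwise. Let $\Lambda$ be the set of vertices of odd depth. It is independent, and Pascal's rule gives
\begin{align}\label{Lam}
|\Lambda|=2^{n-1}-\binom{n-1}{m}.
\end{align}
For $A\subset\Lambda^c$ we write
\begin{align*}
G(A):=N(A)\cap\Lambda,\qquad w(A):=\lambda^{|A|}(1+\lambda)^{-|G(A)|}.
\end{align*}
The independent sets $I$ with $I\setminus\Lambda=A$ have total weight $\sum\lambda^{|I|}\leq(1+\lambda)^{|\Lambda|}w(A)$. Every vertex of $\Lambda^c$ has at least $n/3$ neighbors in $\Lambda$, so $|A|\leq3|G(A)|$. We call a nonempty set $A\subset\Lambda^c$ \emph{linked} if it is connected under the relation of having a common neighbor in $\Lambda$.

\begin{lemma}\label{l:exp}
For every $\eps>0$ there is $\alpha>0$ such that, for large $n$, every $A\subset\Lambda^c$ with $|A|\leq2^{(1-\eps)n}$ satisfies $|A|\leq(1-\alpha)|G(A)|$.
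\end{lemma}

\begin{lemma}\label{l:poly}
For every $\eps>0$ there is $c(\eps)>0$ such that, for large $n$ and all $g\leq2^{(1-\eps)n}$,
\begin{align*}
\sum_{A\text{ linked},\ |G(A)|=g}w(A)\leq2^ne^{-c(\eps)g}.
\end{align*}
\end{lemma}

Both lemmas are proved at the end of the section.

\begin{proof}[Proof of theorem \ref{thm:flip}]
Let $c_0:=c(1/2)$ and fix $0<\eps<\min\{1/2,c_0/6\}$. Put $a:=2^{(1-\eps)n}$ and $c:=\min\{c_0,c(\eps/2)\}$.

\underline{Step 1}. We bound the weight of the droplets $A\subset\Lambda^c$ with $a<|A|\leq2a$. Such a set has $a/3\leq|G(A)|\leq2na\leq2^{(1-\eps/2)n}$. Its linked components have disjoint neighborhoods in $\Lambda$, so $w$ is multiplicative over them. Hence
\begin{align*}
\sum_{a<|A|\leq2a}w(A)\leq e^{-ca/6}\exp\Big(\sum_{A'\text{ linked},\ |G(A')|\leq2na}w(A')\,e^{c|G(A')|/2}\Big).
\end{align*}
By lemma \ref{l:poly}, the sum in the exponent is at most
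\begin{align*}
2^n\sum_{g\geq n/3}e^{-c_0g/2}+2^n\sum_{g>2^{n/2}}e^{-cg/2}\lesssim2^ne^{-c_0n/6}+1=o(a).
\end{align*}
We conclude that
\begin{align}\label{shell}
\sum_{a<|A|\leq2a}w(A)\leq e^{-ca/7}.
\end{align}

\underline{Step 2}. Define $U(I):=\min_\varphi|\varphi(I)\setminus\Lambda|$, where $\varphi$ ranges over the $2^nn!$ automorphisms of $Q_n$. A step of the chain changes $U$ by at most $2^{n/2}\leq a$. So the chain can leave $S:=\{U\leq2a\}$ only from $B:=\{a<U\leq2a\}$. The set $S$ contains all subsets of $\Lambda$, and \eqref{shell} gives
\begin{align*}
\frac{\mu_\lambda(B)}{\mu_\lambda(S)}\leq2^nn!\,e^{-ca/7}.
\end{align*}
The total weight of $S$ is at most $(1+\lambda)^{|\Lambda|}e^{O(na)}$, while the subsets of one side of $Q_n$ have total weight $(1+\lambda)^{2^{n-1}}$. By \eqref{Lam}, $\mu_\lambda(S)\to0$. Now \eqref{bottle} yields $\tmix\geq e^{ca/8}$. Since $\eps$ can be taken arbitrarily small, \eqref{flip} follows.
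\end{proof}

The difficulty in both lemmas is that a vertex of depth zero has only half of its neighbors in $\Lambda$. We spread this deficit over many layers by means of the coefficients
\begin{align*}
\theta_{-1}:=1,\qquad\theta_\ell:=\max\{1/2,\,1-\ell/\sqrt n\}\quad\text{for odd }\ell\geq1.
\end{align*}

\begin{proof}[Proof of lemma \ref{l:exp}]
Let $A_k:=A\cap L_k$ and let $\ell=\ell(k)$ be its depth, which is even. Write $\partial^{\rm out}A_k$ for its neighborhood in the adjacent layer of depth $\ell+1$, and $\partial^{\rm in}A_k$ for its neighborhood in the other adjacent layer. Then
\begin{align}\label{split}
|G(A)|\geq\sum_k\Big(\theta_{\ell+1}|\partial^{\rm out}A_k|+(1-\theta_{\ell-1})|\partial^{\rm in}A_k|\Big),
\end{align}
because only vertices of $G(A)$ are counted, each with total coefficient at most one. In each term the two coefficients add up to at least $1-2/\sqrt n$.

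Choose $\eta\in(0,1/10)$ so small that $\binom{(1-4\eta)n}{k}\geq2^{(1-\eps)n}$ whenever $|k-n/2|\leq\eta n$. Lov\'asz's form of the Kruskal--Katona theorem \cite[problem 13.31]{Lo} says that $|A_k|=\binom xk$ with real $x\geq k$ implies $|\partial A_k|\geq\binom x{k-1}$. For $|k-n/2|\leq\eta n$ and nonempty $A_k$ we have $x\leq(1-4\eta)n$, and so
\begin{align*}
|\partial A_k|\geq\frac{k}{x-k+1}|A_k|\geq(1+\eta)|A_k|.
\end{align*}
Passing to complements gives the same bound for the upper shadow.

For $|k-n/2|>\eta n$, both coefficients in \eqref{split} equal $1/2$. By double counting, the $k$-th term is then at least
\begin{align*}
\frac12\Big(\frac k{n-k+1}+\frac{n-k}{k+1}\Big)|A_k|=\Big(1+\frac{(n-2k)^2-n-2}{2(k+1)(n-k+1)}\Big)|A_k|\geq(1+\eta^2)|A_k|.
\end{align*}
Summing over $k$, we obtain $|G(A)|\geq(1+\eta^2)|A|$ for large $n$.
\end{proof}

\begin{proof}[Proof of lemma \ref{l:poly}]
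We follow the scheme of \cite{Sa1,Pa}, with edge weights in place of regularity. For odd $\ell$, give weight $2\theta_\ell/n$ to the edges between depths $\ell$ and $\ell-1$, and weight $2(1-\theta_\ell)/n$ to those between depths $\ell$ and $\ell+1$. This assigns a weight of at most $2/n$ to every edge between $\Lambda$ and $\Lambda^c$. At a vertex of depth greater than $\sqrt n$, all $n$ edges have weight $1/n$. Any other vertex has $n/2+O(\sqrt n)$ neighbors in each adjacent layer. Hence the total weight at every vertex is $1+O(n^{-1/2})$.

Let $A$ be linked with $|G(A)|=g$. Its closure $\bar A:=\{x\in\Lambda^c:G(\{x\})\subset G(A)\}$ has at most $3g\leq2^{(1-\eps/2)n}$ elements. Lemma \ref{l:exp} thus provides $\alpha=\alpha(\eps)>0$ with
\begin{align}\label{clos}
|A|\leq|\bar A|\leq(1-\alpha)g.
\end{align}
Fix $\gamma\in(0,1/6)$, to be chosen small in terms of $\alpha$ and $\lambda$.

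\underline{Step 1}. We select a small subset $R\subset A$. Let $R_0$ contain each element of $A$ independently with probability $n^{-1/2}$. A vertex of $G(A)$ with $k$ neighbors in $A$ lies outside $G(R_0)$ with probability at most $e^{-k/\sqrt n}$, and its edges to $A$ weigh at most $2k/n$ in total. So the expected weight of the edges from $A$ to $\Lambda\setminus G(R_0)$ is at most $2g/\sqrt n$. We fix $R_0$ such that this weight and $|R_0|$ are both $O(g/\sqrt n)$.

We obtain $R$ by adding two sets to $R_0$. The first consists of all $x\in A$ that send weight more than $\gamma$ to $\Lambda\setminus G(R_0)$. The second is a maximal subset of $A$ whose elements have pairwise disjoint neighborhoods in $\Lambda$; it has at most $3g/n$ elements. Then $|R|\lesssim g/\sqrt n$.

Every element of $A$ is within distance two of $R$. As $A$ is linked, $R$ is connected in the graph that joins vertices at distance at most six. In a graph of maximum degree $\Delta$, a given vertex lies in at most $(e\Delta)^k$ connected sets of size $k$ \cite[lemma 2.1]{GK}. Here $\Delta\leq n^6$, so there are at most $2^ne^{o(g)}$ possibilities for $R$.

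Let $C(R)$ be the set of $x\in\Lambda^c$ that send weight at least $1-2\gamma$ to $G(R)$. By construction, and by counting the weight received by $G(R)$,
\begin{align}\label{CR}
A\subset C(R),\qquad|C(R)|\leq\frac{|G(R)|}{1-3\gamma}\leq2g.
\end{align}

\underline{Step 2}. We bound the total weight of the sets $A$ that lead to a given $R$. If $|G(R)|\leq(1-4\gamma)g$, then $|C(R)|\leq(1-\gamma)g$ by \eqref{CR}, and this weight is at most
\begin{align*}
(1+\lambda)^{|C(R)|-g}\leq(1+\lambda)^{-\gamma g}.
\end{align*}
Otherwise, fewer than $4\gamma g$ vertices of $G(A)$ lie outside $G(R)$. Choosing a neighbor in $A$ for each of them, we find $R'\subset C(R)$ with $|R'|\leq4\gamma g$ and $G(A)=G(R\cup R')$. There are at most $(e/(2\gamma))^{4\gamma g}$ choices of $R'$, and each determines $\bar A$. By \eqref{clos}, the total weight is at most
\begin{align*}
\Big(\frac e{2\gamma}\Big)^{4\gamma g}(1+\lambda)^{-\alpha g}\leq(1+\lambda)^{-\alpha g/2},
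\end{align*}
provided that $\gamma$ is small enough. Summing over $R$ proves the lemma.
\end{proof}

\appendix
\section{Coupling from the past}
The following argument is that of Propp and Wilson \cite{PW}.

\begin{proof}[Proof of corollary \ref{cor:cftp}]
Let $D_t^-$ and $D_t^+$ be the copies started from $\emptyset$ and $2^{[n]}$, and let $\tau$ be the first time at which they agree. Let $d(t)$ be the largest total variation distance from equilibrium at time $t$. The updates preserve inclusion, so a copy started anywhere else stays between $D_t^-$ and $D_t^+$. Therefore
\begin{align*}
d(t)\leq\Prob(\tau>t)\leq\Ex|D_t^+|-\Ex|D_t^-|\leq2^{n+1}d(t).
\end{align*}
The first inequality and Markov's inequality give $\tmix\leq4\,\Ex\tau+1$. The other two, together with $d(k\,\tmix)\leq2^{-k}$, give $\Ex\tau\leq(n+3)\tmix$. The claim now follows from theorem \ref{thm:main}.
\end{proof}

\end{document}
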